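\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\hdet}{h\!\det}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\uO}{\underline{\mathcal{O}}}
\newcommand{\uOm}{\underline{\Omega}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem*{theoUn}{Theorem}
\newtheorem*{corUn}{Corollary}
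\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title[Differential forms via seminormalised arc spaces]{Differential forms in the cdh-topology: a computation via seminormalised arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huber and Kelly identified the $\cdh$-sheafification of the structure sheaf with the functions on the seminormalisation. We extend this to forms of every degree, over any perfect field. A $\cdh$-differential $n$-form on $X$ is the same as a function on the seminormalised space of $n$-dimensional arcs in $X$ which transforms by the Jacobian determinant. The formula holds for cohomology as well. In characteristic zero it recovers each graded piece of the Du Bois complex of $X$ from the zeroth piece for an arc space. For the sheaves themselves, jets of finite order suffice, and forms of top degree are characterised by integral dependence.
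\end{abstract}

\maketitle

\section{Introduction}

This paper builds on the work of Huber--J\"order \cite{HJ} in characteristic $0$, and of Huber--Kebekus--Kelly \cite{HKK} and Huber--Kelly \cite{HK} in positive characteristic.

\subsection*{Programme}

The $\cdh$-sheafification $\Omega^n_\cdh$ of the K\"ahler differentials is a well-behaved notion of differential form on singular varieties over a perfect field. By the main theorem of \cite{HK}, it is coherent, it agrees with $\Omega^n$ on smooth varieties, and it can be computed in the two extreme degrees:
\begin{equation}\label{eq:HK}
\OO_\cdh(X)=\OO(X^\sn),\qquad
\Omega^d_\cdh(X)=\varinjlim_{X'\to X}\Omega^d(X').
\end{equation}
Here $X^\sn$ is the seminormalisation, $d=\dim X$, and $X'$ runs through the modifications of $X$.

The first formula is a matter of commutative algebra alone. For $n>0$, the known descriptions involve all modifications, all valuation rings over $X$, or a resolution of singularities. Our aim is a formula of the first kind for every $n$, and then for every cohomology group.

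\subsection*{Results}

Let $J^nX$ be the scheme of $n$-dimensional arcs
\[\phi:\Spec R[[t_1,\dots,t_n]]\to X.\]
Arcs can be composed with substitutions $t\mapsto\gamma(t)$ which fix the origin. The superscript $\det$ denotes the \emph{semi-invariants}, that is, the functions satisfying
\[
f(\phi\circ\gamma)=\det\Big(\frac{\partial\gamma_i}{\partial t_j}(0)\Big)\,f(\phi).
\]
We write $\hdet$ for the derived functor. A K\"ahler form $\omega$ gives a semi-invariant, namely the coefficient of $dt_1\wedge\dots\wedge dt_n$ in $\phi^*\omega$ at the origin.

\begin{theoUn}
Let $k$ be a perfect field of any characteristic, let $X$ be a quasi-compact quasi-separated $k$-scheme, and let $n\geq0$.
\begin{enumerate}
\item (Cor.~\ref{cor:sections}) The map just described induces an isomorphism
\[\Omega^n_\cdh(X)\cong\OO\big((J^nX)^\sn\big)^{\det}.\]
\item (Thm~\ref{thm:main}, Cor.~\ref{cor:sections}) More generally,
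\[R\Gamma_\cdh(X,\Omega^n)\simeq R\Gamma_\cdh(J^nX,\OO)^{\hdet}.\]
If $n!$ is invertible in $k$, then $H^i_\cdh(X,\Omega^n)\cong H^i_\cdh(J^nX,\OO)^{\det}$ for all $i$.
\item (Prop.~\ref{prop:finite}) Suppose $X$ is of finite type. For $m\gg0$, formula (1) remains true with $J^nX$ replaced by the closure of its image in the scheme of $m$-jets, which is of finite type.
\item (Prop.~\ref{prop:top}) Suppose $X$ is an integral affine variety of dimension $d$. A rational $d$-form lies in $\Omega^d_\cdh(X)$ if and only if it is integral over $\OO(J^dX)$.
\end{enumerate}
\end{theoUn}

Since $J^0X=X$, the case $n=0$ of (1) is the first formula in \eqref{eq:HK}. In positive characteristic $\Omega^n_\cdh$ can have torsion \cite{HKK}, and (1) describes the torsion too. The hypothesis on $k$ cannot be weakened: (1) fails over every imperfect field (Example~\ref{ex:imperfect}).

As far as we know, the theorem is new for $n>0$ even over $\mathbb C$. There, $R\Gamma_\cdh(-,\Omega^n)$ is computed by the $n$th Du Bois complex $\uOm^n_X$, see \cite[\S7]{HJ}. We obtain the following link between ordinary and higher Du Bois singularities.

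\begin{corUn}[Cor.~\ref{cor:DB}]
Let $X$ be a complex variety. If the scheme $J^n_mX$ of $n$-dimensional $m$-jets is Du Bois for infinitely many $m$, then $\Omega^j_X\simeq\uOm^j_X$ for all $j\leq n$.
\end{corUn}

\subsection*{Main tool}

The difficulty is that $J^n$ does not preserve $\cdh$-coverings. If $V$ is a valuation ring, a $V[[t]]$-point of $X$ need not lift to a blow-up. So it is not evident that the right hand sides of (1) and (2) satisfy descent.

We work with a category $\Disc$ of formal discs over arbitrary rings. The right hand side of (2) is the value of a right adjoint on a presheaf on $\Disc$. By adjunction, its descent reduces to two properties of the $\cdh$-cohomology of differential forms. The first is that, modulo an element $s$, this cohomology depends only on the $s$-adic completion (Proposition~\ref{prop:completion}). The second is a K\"unneth formula for the affine line (Corollary~\ref{cor:kunneth}). Both are needed for non-noetherian rings. Following the method of \cite{HK}, we check both on valuation rings.

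\subsection*{Arcs and differential forms}

On smooth spaces it is classical to view forms as functions of infinitesimal cubes, see for example \cite{Kock}. The use of jets to detect singularities is also well established. Musta\c t\u a \cite{Mus} showed that a complex local complete intersection has rational singularities exactly when its jet schemes are irreducible. Part (4) gives a criterion of a different kind, valid for all normal Cohen--Macaulay varieties (Remark~\ref{rem:rational}). The papers \cite{dFD} and \cite{DMO} compute the differentials and the cotangent complex of arc spaces from those of $X$. Our formula goes in the opposite direction, and uses only functions on the arc space.

Proposition~\ref{prop:completion} is an analogue of the formal glueing theorem of Bhatt--Mathew \cite{BM}, and is close in spirit to the cdarc descent for $\Omega^n_\cdh$ proved in \cite{EHIK}. The K\"unneth formula follows from a theorem of Geisser \cite{Gei} if one has strong resolution of singularities. Resolution in positive characteristic has recently been announced, see \cite{Hu,Tian}. We do not use this, and argue with $K$-theory instead. The link between Bass' $NK$-groups and $\cdh$-forms is due to Corti\~nas--Haesemeyer--Walker--Weibel \cite{CHWW} in characteristic $0$. The idea of extracting statements on $\cdh$-cohomology from the cyclotomic trace is taken from Elmanto--Morrow \cite{EM}, who treat logarithmic forms.

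\subsection*{Outline of the paper}

Section~\ref{sec:basics} fixes notation and recalls what we need on topologies and valuation rings. In Section~\ref{sec:arcs} we compute the semi-invariants for rings with flat cotangent complex. Section~\ref{sec:descent} establishes the two properties of $\cdh$-cohomology mentioned above, and Section~\ref{sec:discs} deduces the main theorem. Special cases and examples are in Section~\ref{sec:special}. Section~\ref{sec:future} lists the questions that we leave open.

\section{Commutative algebra and general definitions}\label{sec:basics}

\subsection{Notation}

We fix a perfect field $k$ of characteristic $p\geq0$. Rings are commutative $k$-algebras, and $\Alg$ is their category. Schemes are quasi-compact and quasi-separated over $k$. Differentials and unadorned tensor products are taken over $k$. To avoid set-theoretic issues we bound the size of rings by a large cardinal $\kappa$ with $\kappa^{\aleph_0}=\kappa$.

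A presheaf is a covariant functor on $\Alg$. It is \emph{finitary} if it commutes with filtered colimits. Presheaves of complexes are cohomologically bounded below, uniformly in the ring. If $G$ is a complex of $A$-modules and $s\in A$, then $G/s$ is the cone of multiplication by $s$.

An $A$-algebra is \emph{ind-polynomial} if it is a filtered colimit of polynomial $A$-algebras. Equivalently, every map to it from a finitely presented $A$-algebra factors through a polynomial algebra. This notion is stable under composition and filtered colimits.

\subsection{Topologies}

The $\rh$-, $\cdh$- and $\eh$-topologies are generated by the finitely presented abstract blow-ups together with, respectively, the Zariski, Nisnevich and \'etale coverings. We write $L$ for derived $\rh$-sheafification, and call a presheaf of complexes $G$ a \emph{sheaf} if $G\simeq LG$. Sheaves on $\Alg$ extend uniquely to all schemes. We use the following standard facts, for which see \cite{GK} and \cite[\S2]{EHIK}.

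\begin{enumerate}
\item[(T1)] If $G$ is finitary, so is $LG$. Filtered colimits of sheaves are sheaves, and likewise for $\cdh$-sheaves. A finitary sheaf takes every abstract blow-up square, finitely presented or not, to a homotopy cartesian square. In particular it does not distinguish $A$ from $A_\red$.
\item[(T2)] The points of the $\rh$-topology are the valuation rings. Thus a finitary presheaf $G$ on $A$-algebras satisfies $G(V)\simeq LG(V)$ for each valuation ring $V$ over $A$. If all $G(V)$ vanish, then $LG=0$. Hence equivalences of finitary sheaves can be tested on valuation rings.
\item[(T3)] Suppose $A$ has finite valuative dimension, for example $A=V[x]$ with $V$ a valuation ring of finite rank. Then the $\cdh$-topos of finitely presented $A$-schemes has finite homotopy dimension and its Postnikov towers converge. Its points are the henselian valuation rings. So these detect equivalences of sheaves of spectra, and descent spectral sequences converge.
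\end{enumerate}

We put
\[\uOm^j=L\Omega^j,\qquad\uO=\uOm^0.\]
Seminormalisation, which includes reduction, commutes with filtered colimits. Hence \cite[Prop.~6.2]{HK} gives, for every ring $A$,
\begin{equation}\label{eq:sn}
H^0\uO(A)=A^\sn.
\end{equation}

\begin{rem}\label{rem:prufer}
Suppose all local rings of $A$ are valuation rings, and $\Fh$ is a finitary presheaf which restricts to a quasi-coherent sheaf on $\Spec A$. Then $\Fh(A)\simeq L\Fh(A)$. Indeed, by (T2) the map $\Fh\to L\Fh$ is an equivalence on Zariski stalks.
\end{rem}

\begin{lemma}\label{lem:etale}
If $A\to A'$ is ind-\'etale, then $\uOm^j(A)\otimes_AA'\simeq\uOm^j(A')$. The $\rh$-, $\cdh$- and $\eh$-cohomologies of $\Omega^j$ coincide.
\end{lemma}

\begin{proof}
Both $B\mapsto\uOm^j(B)\otimes_AA'$ and $B\mapsto\uOm^j(B\otimes_AA')$ are finitary sheaves on $A$-algebras. For the first, write the flat module $A'$ as a filtered colimit of finite free modules. So we may assume that $A$ is a valuation ring. Then so are the local rings of $A'$ \cite[Cor.~2.15]{HK}, and both sides equal $\Omega^j_{A'}$ by Remark~\ref{rem:prufer}.

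By faithfully flat descent, $\uOm^j$ now satisfies \'etale descent. It is therefore also the derived $\cdh$- and $\eh$-sheafification of $\Omega^j$.
\end{proof}

\subsection{Valuation rings}

\begin{defn}
A ring $A$ is \emph{weakly smooth} if its cotangent complex $L_{A/k}$ is a flat module placed in degree $0$.
\end{defn}

For $p>0$ put $B^j_A=d\Omega^{j-1}_A$. Following \cite[\S2]{KM}, a weakly smooth ring is \emph{Cartier smooth} if the sequences
\begin{equation}\label{eq:cartier}
0\to\Omega^j_A\xrightarrow{C^{-1}}\Omega^j_A/B^j_A\xrightarrow{\ d\ }B^{j+1}_A\to0
\end{equation}
are exact for all $j$. Both properties pass from $A$ to $A[x]$. For the second, use the K\"unneth formula for the de Rham complex.

\begin{thm}[Zariski, Gabber--Ramero, Gabber]\label{thm:GR}
Valuation rings are weakly smooth. If $p=0$ they are filtered colimits of smooth algebras, and if $p>0$ they are Cartier smooth.
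\end{thm}

For $p=0$ this is local uniformisation. For $p>0$ see \cite[Thm~6.5.8(ii), Cor.~6.5.21]{GR} and the appendix of \cite{KST}.

\section{Functions on arc spaces}\label{sec:arcs}

\subsection{Generalities}

Fix $n\geq0$ and write $t=(t_1,\dots,t_n)$. We drop $n$ from the notation when no confusion can arise.

\begin{defn}
For a ring $A$, let $\cJ_mA$ be the ring with
\[\Hom(\cJ_mA,R)=\Hom(A,R[t]/(t)^{m+1}),\]
and put $\cJ A=\varinjlim_m\cJ_mA$. Thus $\Hom(\cJ A,R)=\Hom(A,R[[t]])$.
\end{defn}

We write the universal arc as $a\mapsto\sum_\alpha a_\alpha t^\alpha$. The $a_\alpha$ generate $\cJ A$, which is an $A$-algebra via $a\mapsto a_0$. The functor $\cJ$ commutes with colimits, and $\cJ(S^{-1}A)=S^{-1}\cJ A$. Hence the construction glues to give affine morphisms $JX\to J_mX\to X$ for any scheme $X$.

Let $M$ be the monoid scheme of substitutions, with $M(R)=((t)R[[t]])^n$ and $\gamma\gamma'=\gamma\circ\gamma'$. It acts on the right on $JX$, over $X$. Its coordinate ring $H$ is a polynomial ring. The Jacobian determinant at the origin is a character $\det\in H$.

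By a \emph{representation} we mean an $H$-comodule. The regular representation $H$ is injective, and every representation embeds in a direct sum of copies of $H$. We put
\[U^{\det}=\Hom_M(\det,U),\qquad U^{\hdet}=R\Hom_M(\det,U).\]
In particular $H^{\hdet}=k\cdot\det$. The standard injective resolution identifies $U^{\hdet}$ with the cobar complex $U\otimes H^{\otimes\bullet}$, so this functor commutes with filtered colimits. For $U=\cJ A$ the differential is
\begin{equation}\label{eq:cobar}
\begin{split}
(\delta f)(\phi,\gamma_1,\dots,\gamma_{q+1})={}&f(\phi\gamma_1,\gamma_2,\dots,\gamma_{q+1})
+\sum_{i=1}^q(-1)^if(\phi,\dots,\gamma_i\gamma_{i+1},\dots)\\
&+(-1)^{q+1}\det(\gamma_{q+1})\,f(\phi,\gamma_1,\dots,\gamma_q).
\end{split}
\end{equation}
Let $e_1,\dots,e_n$ be the unit multi-indices. The chain rule gives a natural $A$-linear map
\[
\theta:\Omega^n_A\to(\cJ A)^{\det},\qquad
a\,db_1\wedge\dots\wedge db_n\mapsto a\det\big((b_i)_{e_j}\big).
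\]

The homotheties $t\mapsto\lambda t$ grade every representation by non-negative \emph{weights}. The element $a_\alpha$ has weight $|\alpha|$, and $\det$ has weight $n$. Let $U^\sgn\supseteq U^{\det}$ be the subspace on which the diagonal torus and the permutation matrices act through $\det$.

\begin{lemma}\label{lem:reps}
Let $U$ be a representation.
\begin{enumerate}
\item If all weights of $U$ exceed $n$, then $U^{\hdet}=0$.
\item If $p\neq2$ or $n\leq1$, then $U^{\det}=U^\sgn$.
\item If $n!$ is invertible in $k$, then $(-)^{\det}$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficient of $t^\alpha$ in $g\circ\gamma$ involves only the coefficients of $g$ of order at most $|\alpha|$. So the part $H_{\leq n}$ of weight at most $n$ is a subrepresentation, and the same follows for every representation. The exact functor $(-)_{\leq n}$ is right adjoint to the inclusion of the representations with weights at most $n$. It therefore sends injectives to injective objects of this subcategory. Let $I$ be an injective resolution of $U$. Then $I_{\leq n}$ is acyclic, hence contractible. Finally, $\Hom_M(\det,I)=\Hom_M(\det,I_{\leq n})$.

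(2) It suffices to treat $U=H=k[x_{i,\alpha}:1\leq i\leq n,\ \alpha\neq0]$. Consider a monomial of multi-weight $(1,\dots,1)$. If it has a factor with $|\alpha|\geq2$, or two factors $x_{i,e_j}$ with the same $i$, then a transposition fixes it. Such a monomial cannot occur in an element of $H^\sgn$. The remaining monomials $\prod_ix_{i,e_{\sigma(i)}}$ form a single orbit under permutations. So $H^\sgn=k\cdot\det$.

(3) Taking a weight space for the torus is exact. So is taking the image of the idempotent $\frac1{n!}\sum\sgn(\sigma)\sigma$. Now apply (2).
\end{proof}

\subsection{The weakly smooth case}

\begin{lemma}\label{lem:indpoly}
If $A$ is weakly smooth, then $\cJ A$ is ind-polynomial over $A$.
\end{lemma}

\begin{proof}
It suffices to show that $\cJ_mA$ is ind-polynomial over $B=\cJ_{m-1}A$ for $m\geq1$. Write $A=P/I$ with $P$ a polynomial ring. By hypothesis
\begin{equation}\label{eq:conormal}
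0\to I/I^2\to\Omega^1_P\otimes_PA\to\Omega^1_A\to0
\end{equation}
is exact, with flat last term. Let $S=(t)^m/(t)^{m+1}$, a finite-dimensional $k$-vector space. Lift the universal $(m-1)$-jet to a map $\psi:P\to B[t]/(t)^{m+1}$. Its restriction to $I$ is a linear map $o:I/I^2\to B\otimes S$.

For a $B$-algebra $R$, the $B$-algebra maps $\cJ_mA\to R$ correspond to the jets $\psi-D$, where $D:P\to R\otimes S$ is a derivation which agrees with $o$ on $I$. Tensor \eqref{eq:conormal} over $A$ with $B\otimes S^\vee$ and push out along $o$. We get an extension of $B$-modules
\[0\to B\to E\to Q\to0,\qquad Q=\Omega^1_A\otimes_AB\otimes S^\vee.\]
The derivations $D$ correspond to the $B$-linear maps $E\to R$ sending the element $e=1\in B$ to $1$. Thus $\cJ_mA=\Sym_B(E)/(e-1)$.

By Lazard's theorem $Q=\varinjlim Q_i$ with $Q_i$ finite free. The pulled back extensions $E_i$ split. So $\cJ_mA$ is the filtered colimit of the polynomial algebras $\Sym_B(E_i)/(e-1)$.
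\end{proof}

\begin{prop}\label{prop:weaklysmooth}
If $A$ is weakly smooth, then $\theta:\Omega^n_A\to(\cJ A)^{\hdet}$ is an equivalence.
\end{prop}

\begin{proof}
Let $\fa\subset\cJ A$ be the ideal spanned by the elements of positive weight. It cuts out the constant arcs, so it is $M$-stable. Let $T\subset\cJ(k[x])$ be the representation spanned by the $x_\alpha$ with $\alpha\neq0$. First order deformations of a constant arc are derivations. Hence $a_\alpha\mapsto da\otimes x_\alpha$ is an isomorphism $\fa/\fa^2\cong\Omega^1_A\otimes T$. Moreover,
\[\fa^r/\fa^{r+1}\cong\Sym^r_A(\Omega^1_A\otimes T),\]
because $\fa^r/\fa^{r+1}=\Sym^r(\fa/\fa^2)$ for augmented polynomial algebras, and Lemma~\ref{lem:indpoly} applies.

We claim that for every flat $A$-module $F$ the map
\[
\textstyle\bigwedge^nF\to\Sym_A(F\otimes T)^{\hdet},\qquad
f_1\wedge\dots\wedge f_n\mapsto\det(f_i\otimes x_{e_j})
\]
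is an equivalence. By Lazard's theorem we may take $F=A^d$, and then $A=k$. As a representation,
\[\Sym(k^d\otimes T)=\bigoplus_{S\subseteq\{1,\dots,d\}}(\Sym^{>0}T)^{\otimes S}.\]
The summands with $|S|>n$ contribute nothing, by Lemma~\ref{lem:reps}(1). Each of the others is isomorphic to a summand in the same decomposition of $\Sym(k^n\otimes T)=H$. We have $H^{\hdet}=k\cdot\det$, and $\det$ lies in the summand with $|S|=n$. So each $S$ with $|S|=n$ contributes the line spanned by the corresponding minor, and smaller $S$ contribute nothing. This proves the claim.

The map in the claim lands in $\Sym^n$. So $(\fa^r/\fa^{r+1})^{\hdet}$ is $\Omega^n_A$ for $r=n$ and vanishes otherwise. Also $(\fa^{n+1})^{\hdet}=0$ by Lemma~\ref{lem:reps}(1). We get equivalences
\[\Omega^n_A\simeq(\fa^n/\fa^{n+1})^{\hdet}\xleftarrow{\sim}(\fa^n)^{\hdet}\xrightarrow{\sim}(\cJ A)^{\hdet}.\]
They are compatible with $\theta$, which takes values in $\fa^n$.
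\end{proof}

\section{Descent properties of \texorpdfstring{$\uOm^j$}{cdh-forms}}\label{sec:descent}

\subsection{Completions}

Let $s\in A$. We call $A\to B$ an \emph{$s$-adic isomorphism} if $A/s^NA\cong B/s^NB$ for all $N$. No flatness or finiteness is assumed.

\begin{prop}\label{prop:completion}
If $A\to B$ is an $s$-adic isomorphism, then $\uOm^j(A)/s\simeq\uOm^j(B)/s$.
\end{prop}

\begin{proof}
Put $G=\uOm^j/s$. Both $G$ and $G(-\otimes_AB)$ are finitary sheaves on $A$-algebras, and the hypothesis is stable under base change. By (T2) we may therefore assume that $A=V$ is a valuation ring. This reduction preserves surjectivity of $A\to B$. If $s$ is a unit in $V$, both sides vanish, and if $s=0$ then $V=B$. So assume $s$ is neither. Then $s^N\notin s^{N+1}V$ for all $N$, so $s$ is not nilpotent in $B$.

\emph{Step 1: $B$ is a valuation ring.} By Theorem~\ref{thm:GR}, $\Omega^j_B$ is torsion-free. So $G(B)=\Omega^j_B/s\Omega^j_B$. This module depends only on $B/s^2B$, because $d(s^2b)\in s\Omega^1_B$. The same holds for $V$, which gives the claim.

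\emph{Step 2: $A\to B$ is surjective.} After the reduction above, $B=V/I$, where $I$ is contained in the prime ideal $\bigcap_Ns^NV$. Then $\sqrt I$ is a prime ideal with the same property. So $V\to B_\red$ is an $s$-adic isomorphism of valuation rings. We conclude by Step~1 and (T1).

\emph{Step 3: the general case.} Consider the $s$-adic isomorphisms
\[V\to B\to B_1=(1+sB)^{-1}B\to B_2=B_1\big/\textstyle\bigcap_Ns^NB_1.\]
We have $G(B)\simeq G(B_1)$ by Lemma~\ref{lem:etale}, since $s$ acts nilpotently on the cohomology of $G(B)$. We have $G(B_1)\simeq G(B_2)$ by Step~2. By Step~1, it remains to see that $B_2$ is a valuation ring.

Let $0\neq b\in B_2$, and choose $N$ with $b\notin s^NB_2$. Write $b=a+s^{N+1}c$ with $a\in V$. Then $a\notin s^NV$, so $s^N=aa'$ with $a'\in V$. Thus $b=a(1+sa'c)$, and the second factor is a unit. So every non-zero element of $B_2$ is a unit times an element of $V$ which divides a power of $s$. As $s$ is not nilpotent, $B_2$ is a domain. Of any two of its elements, one divides the other.
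\end{proof}

\subsection{The affine line}

The aim of this subsection is the following.

\begin{prop}\label{prop:line}
For every valuation ring $V$ we have $\Omega^j_{V[x]}\simeq\uOm^j(V[x])$.
\end{prop}

If $p=0$, then $V[x]$ is a filtered colimit of smooth algebras. For these the statement follows from resolution of singularities, by \cite[Thm~4.7]{Gei}; see also \cite[\S6]{HJ}.

So let $p>0$. Passing to a filtered colimit, we may assume that the fraction field $K$ of $V$ is finitely generated over $k$. Then $V$ has finite rank. Put $A=V[x]$.

\begin{lemma}\label{lem:dimone}
Let $\Fh$ be $\Omega^j$ or $B^j$. For every valuation ring $V$ of finite rank, $H^a_\rh(V[x],\Fh)=0$ for $a\geq2$.
\end{lemma}

\begin{proof}
The presheaf $\Fh$ is finitary and preserves surjections. It is quasi-coherent on every scheme, where $\OO$ acts on $B^j$ through Frobenius. We use induction on the rank. In rank $0$, apply Remark~\ref{rem:prufer}. Otherwise choose $s\neq0$ in the smallest non-zero prime $\p$ of $V$, so that $V[1/s]=K$.

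Let $Y\to X=\Spec V[x]$ be proper and birational with $Y$ integral, and let $Y_0$ be the reduced zero locus of $s$. Let $G(Y)$ be the fibre of
\[R\Gamma_\rh(Y,\Fh)\to R\Gamma_\rh(Y_0,\Fh).\]
As $Y\to X$ is an isomorphism over $\mathbb A^1_K$, we have $G(X)\simeq G(Y)$ by (T1). The induction hypothesis applies to $X_0=\Spec(V/\p)[x]$. So it suffices to prove $H^aG(X)=0$ for $a\geq2$.

Let $\cK_Y$ be the kernel of the surjection of Zariski sheaves $\Fh_Y\to\Fh_{Y_0}$. It maps to $G|_{Y_{\mathrm{Zar}}}$. Pull this map back to the Riemann--Zariski space $\varprojlim Y$ and take the colimit over $Y$. The local rings of this space are valuation rings $W$. By (T2), the stalks of source and target at $W$ are the kernel and the fibre of the surjection $\Fh(W)\to\Fh(W/\sqrt{sW})$. So they agree. Cohomology commutes with such limits of spectral spaces \cite[Tag 0A37]{Stacks}, and therefore
\[H^aG(X)=\varinjlim_YH^a(Y,\cK_Y).\]

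Every point of $Y$ is dominated by a valuation ring of $K(x)$. By Abhyankar's inequality, the fibres of $Y\to\Spec V$ have dimension at most $1$. So do those of the proper morphism $Y\to X$. As $X$ is affine and $\cK_Y$ is quasi-coherent, $H^a(Y,\cK_Y)=0$ for $a\geq2$ \cite[Tag 0E7D]{Stacks}.
\end{proof}

For a ring $R$, grade $\Omega^j_{R[y]}$ by giving $y$ and $dy$ degree $1$. The map $C^{-1}$ multiplies degrees by $p$. For $0\leq m\leq\infty$, let $N^j_m(R)$ be the cokernel of
\begin{equation}\label{eq:AS}
1-C^{-1}:\bigoplus_{0<e\leq m/p}(\Omega^j_{R[y]})_e\to\bigoplus_{0<e\leq m}(\Omega^j_{R[y]}/B^j_{R[y]})_e.
\end{equation}
Put $N^j=N^j_\infty=\varinjlim_mN^j_m$. The next lemma is a variant of Kato's computation of the graded pieces of the ramification filtration \cite{Kato}.

\begin{lemma}\label{lem:kato}
There are natural complexes
\[
0\to N^j_{m-1}(R)\to N^j_m(R)\to Q^j_m(R)\to0,\qquad
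Q^j_m=\begin{cases}\Omega^j&p\nmid m,\\ B^{j+1}\oplus B^j&p\mid m.\end{cases}
\]
If $R$ is Cartier smooth, they are exact, and the maps \eqref{eq:AS} are injective.
\end{lemma}

\begin{proof}
View \eqref{eq:AS} as a two-term complex, and consider its quotient by the subcomplex for $m-1$. We have
\[(\Omega^j_{R[y]})_m=y^m\Omega^j_R\oplus y^{m-1}dy\wedge\Omega^{j-1}_R.\]
If $p\nmid m$, the quotient is the single group $(\Omega^j/B^j)_m$. The exact forms of degree $m$ are the forms $y^md\beta+my^{m-1}dy\wedge\beta$, so this group is $\Omega^j_R$.

If $p\mid m$, the quotient is $-C^{-1}:(\Omega^j)_{m/p}\to(\Omega^j/B^j)_m$. The differential $d$ maps its cokernel to
\[(B^{j+1}_{R[y]})_m=y^mB^{j+1}_R\oplus y^{m-1}dy\wedge B^j_R.\]
Now use the exactness of \eqref{eq:cartier} for $R[y]$ and induction on $m$.
\end{proof}

\begin{lemma}\label{lem:K}
For $A=V[x]$ and all $j$, we have $N^j(A)\simeq R\Gamma_\rh(A,N^j)$.
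\end{lemma}

\begin{proof}
Valuation rings are Cartier smooth. So \eqref{eq:cartier} and the sequences of Lemma~\ref{lem:kato} become exact after sheafification. By Lemma~\ref{lem:dimone}, $H^a_\rh(A,N^j)=0$ for $a\geq2$. Moreover $LB^j$, and then $LN^j$, are built from the $\uOm^i$ by cones, extensions and filtered colimits. So they are $\cdh$-sheaves, and we may compute in the $\cdh$-topology.

For a functor $F$ from rings to spectra, let $\widetilde F(R)$ be the cofibre of $F(R)/p\to F(R[y])/p$. We use the following results on non-connective $K$-theory and topological cyclic homology.
\begin{enumerate}
\item[(a)] The fibre of the trace $\mathrm K\to\TC$ satisfies $\cdh$-descent \cite[Thm~E]{LT}.
\item[(b)] $\mathrm K$ and $\TC/p$ are finitary; for the latter see \cite[Thm~G]{CMM}.
\item[(c)] $\mathrm K(W)\simeq\mathrm K(W[x_1,\dots,x_r])$ for every valuation ring $W$ \cite[Thm~1.3]{KM}.
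\item[(d)] For Cartier smooth $R$ there are natural exact sequences
\[0\to\coker(\wp^j)\to\pi_{j-1}(\TC(R)/p)\to\ker(\wp^{j-1})\to0,\]
where $\wp^j=1-C^{-1}:\Omega^j_R\to\Omega^j_R/B^j_R$ \cite[\S2.3]{KM}.
\end{enumerate}
By (b), (c) and (T3), the $\cdh$-sheafification of $\widetilde{\mathrm K}$ vanishes. By (c), also $\widetilde{\mathrm K}(A)=0$. With (a) this gives
\[\widetilde{\TC}(A)\simeq(L_\cdh\widetilde{\TC})(A).\]

By (d) and Lemma~\ref{lem:kato}, $N^j(R)\cong\pi_{j-1}\widetilde{\TC}(R)$ naturally in Cartier smooth $R$. The functor $N^j$ commutes with filtered colimits and reflexive coequalisers, so it is left Kan extended from polynomial rings. Hence this isomorphism extends to a natural map for all $R$. It identifies the homotopy sheaves of $\widetilde{\TC}$ with the sheafifications of the $N^j$.

The descent spectral sequence has only two columns, and yields exact sequences
\[0\to H^1_\cdh(A,N^{j+1})\to N^j(A)\to H^0_\cdh(A,N^j)\to0\]
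for all $j\in\mathbb Z$. The map on the right is the canonical one. It is injective, because $N^j(A)\to N^j(K(x))$ is injective by Lemma~\ref{lem:kato} and the flatness of the $\Omega^i_A$. So it is bijective, and the groups $H^1$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
For a finitary presheaf $\Fh$, let $c^i(\Fh)$ be the $i$th cohomology group of the cone of $\Fh(A)\to R\Gamma_\rh(A,\Fh)$. A short complex of presheaves which is exact on Cartier smooth rings gives a long exact sequence of these groups.

We show by induction on $i$ that $c^i(\Omega^j)=c^i(B^j)=0$ for all $j$. This is trivial for $i\leq-2$. Assume it for $i-1$. Then $c^{i-1}(Q^j_m)=0$, so all maps $c^i(N^j_{m-1})\to c^i(N^j_m)$ are injective. By Lemma~\ref{lem:K},
\[c^i(\Omega^j)=c^i(N^j_1)\subseteq c^i(N^j)=0.\]
It follows that $c^i(B^j)$ is a quotient of $c^{i-1}(\Omega^j/B^j)$. This group vanishes by \eqref{eq:cartier} and the induction hypothesis.
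\end{proof}

\begin{cor}\label{cor:kunneth}
In any characteristic, and for every ring $A$,
\[\uOm^j(A[x])\simeq\uOm^j(A)[x]\oplus\uOm^{j-1}(A)[x]\,dx.\]
If $B$ is ind-polynomial over a valuation ring, then $\Omega^j_B\simeq\uOm^j(B)$.
\end{cor}

\begin{proof}
The right hand side is the sheafification of $A\mapsto\Omega^j_{A[x]}$. The left hand side is a finitary sheaf which receives a map from this presheaf. By Proposition~\ref{prop:line} the map is an equivalence on valuation rings, so (T2) applies. The second statement follows by induction on the number of variables and passage to colimits.
\end{proof}

\section{Presheaves on the category of formal discs}\label{sec:discs}

\subsection{The adjunction}

We represent $\uO$ by an injective resolution of the sheafification of $\OO$, in the category of $\rh$-sheaves of $\OO$-modules. Formula \eqref{eq:cobar} involves only pull-backs and multiplication by functions. So the following makes sense.

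\begin{defn}
For a scheme $X$ put
\[\Psi(X)=R\Gamma_\cdh(JX,\OO)^{\hdet}=\Tot\uO(JX\times M^\bullet),\]
with the differential \eqref{eq:cobar}.
\end{defn}

Thus $\Psi(A)=\Tot\uO(\cJ A\otimes H^{\otimes\bullet})$ is a complex of $A$-modules. It is the total complex of a first quadrant double complex of finitary presheaves, so it is finitary. It receives the $A$-linear map $\theta:\Omega^n_A\to\Psi(A)$.

\begin{lemma}\label{lem:Psi}
\leavevmode
\begin{enumerate}
\item If $A$ is a polynomial algebra over a valuation ring, then $\Omega^n_A\simeq\Psi(A)$. In particular, $\theta$ induces an equivalence $\uOm^n\simeq L\Psi$.
\item If $A\to B$ is an $s$-adic isomorphism, then $\Psi(A)/s\simeq\Psi(B)/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $A$ is weakly smooth. By Lemma~\ref{lem:indpoly}, each $\cJ A\otimes H^{\otimes q}$ is ind-polynomial over a valuation ring. So $\Psi(A)\simeq(\cJ A)^{\hdet}$ by Corollary~\ref{cor:kunneth}, and we apply Proposition~\ref{prop:weaklysmooth}. The second assertion follows from (T2).

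(2) A map $\cJ_mA/(s^N)\to R$ is an $m$-jet $\phi$ such that the constant term of $\phi(s)$ has vanishing $N$th power. Such a jet kills $s^{N+m}$. So $\cJ_mA/(s^N)$ depends only on $A/(s^{N+m})$. Hence $\cJ A\to\cJ B$ is an $s$-adic isomorphism, and it remains one after tensoring with $H^{\otimes q}$. Apply Proposition~\ref{prop:completion} with $j=0$ for each $q$.
\end{proof}

It remains to prove that $\Psi$ is a sheaf. For this we describe the maps into $\Psi$.

\begin{defn}
The category $\Disc$ has rings as objects. A morphism $R\to R'$ is a pair $(f,\gamma)$ with $f:R\to R'$ a homomorphism and $\gamma\in M(R')$. Morphisms are composed as the associated maps
\[R[[t]]\to R'[[t]],\qquad\sum r_\alpha t^\alpha\mapsto\sum f(r_\alpha)\gamma^\alpha.\]
We write $\iota:\Alg\to\Disc$ for the functor $f\mapsto(f,\mathrm{id})$.
\end{defn}

A \emph{module} on $\Alg$ or on $\Disc$ is a covariant functor $E$ such that $E(R)$ is an $R$-module and morphisms act semilinearly. Let $D(\Alg)$ and $D(\Disc)$ be the derived categories of modules. Consider the left derived functor
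\[\Phi:D(\Alg)\to D(\Disc),\qquad(\Phi G)(R)=G(R[[t]])\otimes^{\mathbb L}_{R[[t]]}R.\]
Let $P$ be the complex on $\Disc$ with $P(R)=\uO(R)$, on which $(f,\gamma)$ acts as $\det(\gamma)\cdot\uO(f)$. Then $\iota^*P=\uO$.

\begin{lemma}\label{lem:adjoint}
For $G\in D(\Alg)$ we have $R\Hom(G,\Psi)\simeq R\Hom(\Phi G,P)$.
\end{lemma}

\begin{proof}
The functor $\Phi$ preserves direct sums, so it has a right adjoint. We compute the value of this adjoint on $P$. For a ring $A$, let $F_A$ be the free module on the functor $\Hom(A,-)$. It is projective and corepresents evaluation at $A$. So the value in question is $A\mapsto R\Hom(\Phi F_A,P)$.

Put $J=\Spec\cJ A$. Then $(\Phi F_A)(R)$ is the free $R$-module on the set $J(R)$. Consider the bar construction of the right $M(R)$-set $J(R)$, with $q$-simplices
\[J(R)\times M(R)^q\times M(R).\]
It is a simplicial resolution of $J(R)$, natural in $R\in\Disc$ and in $A$. As a functor on $\Disc$, its $q$th term is corepresented by the ring $\cJ A\otimes H^{\otimes q}$. Passing to free modules, we obtain a projective resolution of $\Phi F_A$. Applying $\Hom(-,P)$ gives $\uO(\cJ A\otimes H^{\otimes\bullet})$ with the differential \eqref{eq:cobar}.

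An element $a\in A$ acts on the basis element $\phi\in J(R)$ by the constant term of $\phi(a)$. This action lifts to the resolution, and it induces the given $A$-module structure on $\Psi(A)$.
\end{proof}

\begin{lemma}\label{lem:orthogonal}
Let $E\in D(\Disc)$ be bounded below with $L\iota^*E=0$. Then $R\Hom(E,P)=0$.
\end{lemma}

\begin{proof}
The exact and faithful functor $\iota^*$ has the exact left adjoint
\[(\iota_!G)(R)=\bigoplus_{M(R)}G(R).\]
So $E$ has the standard simplicial resolution with terms $(\iota_!\iota^*)^{q+1}E$. By adjunction, $R\Hom(E,P)$ is a homotopy limit of the complexes
\[R\Hom(E_q,\uO),\qquad E_q(R)=\bigoplus_{M(R)^q}E(R),\]
computed in $D(\Alg)$. Every cohomology class of $E(R)$ vanishes on an $\rh$-covering of $R$. Hence the same holds for $E_q(R)$. As $\uO$ is a sheaf, $R\Hom(E_q,\uO)=0$.
\end{proof}

\subsection{The comparison}

\begin{thm}\label{thm:main}
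For every scheme $X$ and every $n\geq0$, the map $\theta$ induces a natural equivalence
\[R\Gamma_\cdh(X,\Omega^n)\simeq R\Gamma_\cdh(J^nX,\OO)^{\hdet}.\]
The same holds with $\rh$ or $\eh$ in place of $\cdh$.
\end{thm}

\begin{proof}
Both sides satisfy Zariski descent, so we may restrict to affine schemes. By Lemmas~\ref{lem:etale} and~\ref{lem:Psi}(1), we must show that the cone $C$ of
\[\Psi\to L\Psi\simeq\uOm^n\]
vanishes. It is finitary and bounded below, $LC=0$, and it has two further properties.
\begin{enumerate}
\item[(i)] $C(V[t])=0$ for every valuation ring $V$. This follows from Lemma~\ref{lem:Psi}(1) and Corollary~\ref{cor:kunneth}.
\item[(ii)] $C(A)/s\simeq C(B)/s$ for every $s$-adic isomorphism $A\to B$. This follows from Lemma~\ref{lem:Psi}(2) and Proposition~\ref{prop:completion}.
\end{enumerate}

For a ring $R$ put $R_i=R[[t_1,\dots,t_i]][t_{i+1},\dots,t_n]$. The sequence $t$ is regular in $R_i$, with quotient $R$. So $-\otimes^{\mathbb L}_{R_i}R$ is the iterated cone of $t_1,\dots,t_n$, taken in any order. The map $R_{i-1}\to R_i$ is a $t_i$-adic isomorphism. Applying (ii) $n$ times, we get an equivalence
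\[C(R[t])\otimes^{\mathbb L}_{R[t]}R\xrightarrow{\ \sim\ }(\iota^*\Phi C)(R),\]
natural in $R$. The left hand side is finitary and bounded below. By (i), it vanishes on valuation rings. So $L\iota^*\Phi C=0$ by (T2). Lemmas~\ref{lem:adjoint} and~\ref{lem:orthogonal} now give
\[R\Hom(C,\Psi)\simeq R\Hom(\Phi C,P)=0.\]
In particular the boundary map $C\to\Psi[1]$ is zero, and $L\Psi\simeq\Psi\oplus C$. A direct summand of a sheaf is a sheaf. Hence $C\simeq LC=0$.
\end{proof}

\begin{cor}\label{cor:sections}
The groups $H^b_\cdh(J^nX,\OO)$ are representations of $M$, and there is a first quadrant spectral sequence
\[\Ext^a_M\big({\det},H^b_\cdh(J^nX,\OO)\big)\Rightarrow H^{a+b}_\cdh(X,\Omega^n).\]
In particular,
\[\Omega^n_\cdh(X)\cong\OO\big((J^nX)^\sn\big)^{\det}.\]
If $n!$ is invertible in $k$, then $H^i_\cdh(X,\Omega^n)\cong H^i_\cdh(J^nX,\OO)^{\det}$ for all $i$.
\end{cor}

\begin{proof}
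By Corollary~\ref{cor:kunneth} and Zariski descent,
\[H^b_\cdh(JX\times M^q,\OO)=H^b_\cdh(JX,\OO)\otimes H^{\otimes q}.\]
This gives the coaction. It also identifies the first page of the spectral sequence of the double complex $\uO(JX\times M^\bullet)$ with the cobar complexes. Now use Theorem~\ref{thm:main}, formula \eqref{eq:sn} and Lemma~\ref{lem:reps}(3).
\end{proof}

\begin{rem}
For $n=1$, Lemma~\ref{lem:reps} shows that the semi-invariants are just the elements of weight one. So in every characteristic, $H^i_\cdh(X,\Omega^1)$ is the weight one part of $H^i_\cdh(J^1X,\OO)$, where $J^1X$ is the usual arc space.
\end{rem}

\section{Special cases}\label{sec:special}

\subsection{Jets of finite order}

Let $\bar J_mX\subseteq J_mX$ be the closure of the image of $JX$, with its reduced structure. It is $M$-stable, and it is of finite type if $X$ is.

\begin{prop}\label{prop:finite}
Let $X$ be of finite type. For all sufficiently large $m$,
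\[\Omega^n_\cdh(X)\cong\OO\big((\bar J^n_mX)^\sn\big)^{\det}.\]
The same $m$ work for all open subschemes of $X$.
\end{prop}

\begin{proof}
Both sides are quasi-coherent sheaves on $X$, so let $X=\Spec A$. The ring $A_m=\OO(\bar J_mX)$ is the image of $\cJ_mA$ in $(\cJ A)_\red$. Hence $(\cJ A)^\sn=\varinjlim A_m^\sn$. The transition maps are injective, since they correspond to dominant morphisms of reduced schemes. By Corollary~\ref{cor:sections}, the $(A_m^\sn)^{\det}$ form an increasing chain of $A$-submodules with union $\Omega^n_\cdh(X)$. This module is finitely generated by \cite[Thm~5.4]{HK}, so the chain stabilises.
\end{proof}

\subsection{Forms of top degree}

In top degree, the seminormalisation can be replaced by an integral closure.

\begin{prop}\label{prop:top}
Let $X=\Spec A$ be an integral variety of dimension $d$ with function field $K$, and take $n=d$. For $\omega\in\Omega^d_K$ the following are equivalent.
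\begin{enumerate}
\item $\omega\in\Omega^d_\cdh(X)$.
\item $\theta(\omega)\in\cJ K$ is integral over the image of $\cJ A$.
\end{enumerate}
If $p>0$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\theta(\omega)^{p^e}$ lies in the image of $\cJ A$ for some $e$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Prop.~6.9]{HK}, $\Omega^d_\cdh(X)=\bigcap_V\Omega^d_V\subseteq\Omega^d_K$, where $V$ runs through the valuation rings of $K$ containing $A$.

The ring $\cJ K$ is ind-polynomial over $K$, hence seminormal. If (1) holds, then $\theta(\omega)$ comes from $(\cJ A)^\sn$ by Corollary~\ref{cor:sections}. Seminormalisation is a universal homeomorphism, so we get (2), and (3) if $p>0$. Clearly (3) implies (2).

Assume (2) and let $V$ be as above. Polynomial rings over $V$ are normal. By Lemma~\ref{lem:indpoly}, $\cJ V$ is therefore an integrally closed subring of $\cJ V\otimes_VK=\cJ K$. So $\theta(\omega)$ lies in $(\cJ V)^{\det}$. Proposition~\ref{prop:weaklysmooth}, applied to $V$ and to $K$, gives $\omega\in\Omega^d_V$.
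\end{proof}

\begin{rem}\label{rem:rational}
Let $p=0$ and let $Y\to X$ be a resolution. Then $\Omega^d_\cdh(X)=\Gamma(Y,\omega_Y)$. By Kempf's criterion, a normal Cohen--Macaulay affine variety $X$ thus has rational singularities if and only if every section of $\omega_X$ is integral over $\OO(J^dX)$.
\end{rem}

\subsection{Du Bois complexes}

Let $k=\mathbb C$ and let $Y$ be of finite type. The restriction of $\uOm^j$ to the Zariski site of $Y$ is the Du Bois complex $\uOm^j_Y$. The scheme $Y$ is \emph{Du Bois} if $\OO_Y\simeq\uOm^0_Y$.

\begin{cor}\label{cor:DB}
Let $X$ be of finite type over $\mathbb C$, and let $j\leq n$.
\begin{enumerate}
\item Fix $i$. If $\mathcal H^i(\uOm^0_{J^n_mX})=0$ for infinitely many $m$, then $\mathcal H^i(\uOm^j_X)=0$.
\item If $J^n_mX$ is Du Bois for infinitely many $m$, then $\Omega^j_X\simeq\uOm^j_X$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $X=\Spec A$. The scheme $J^j_mX$ is a retract of $J^n_mX$, so it inherits either hypothesis. We may thus assume $j=n$. As $\uO(\cJ A)=\varinjlim\uO(\cJ_mA)$, part (1) follows from Corollary~\ref{cor:sections}.

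In case (2) we get $\uOm^n(A)\simeq(\cJ A)^{\det}$ in the same way. By Lemma~\ref{lem:reps}(3), the functor $A\mapsto(\cJ A)^{\det}$ commutes with reflexive coequalisers. So does $\Omega^n$. They agree on polynomial rings by Proposition~\ref{prop:weaklysmooth}, hence on all rings.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $X$ be the cone $xy=z^2$ and $n=1$. Consider the functions on arcs
\[
b=z_1^2-x_1y_1,\qquad
c=\det\begin{pmatrix}x_0&z_0&y_0\\x_1&z_1&y_1\\x_2&z_2&y_2\end{pmatrix}.
\]
Up to exchanging $x$ and $y$, an arc over a field has the shape $(x,z,y)=(r,rv,rv^2)$. For such an arc, $b=(r_0v_1)^2$ and $c=(r_0v_1)^3$. So $b^3=c^2$ on the reduced arc space, and the seminormalisation contains an element $w$ of weight one with $w^2=b$ and $w^3=c$. It corresponds to the $\cdh$-form $r\,dv=dz-z\,dx/x$. This form is homogeneous of degree one and not closed, so it is not a K\"ahler form.
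\end{ex}

\begin{ex}\label{ex:unbounded}
The order $m$ in Proposition~\ref{prop:finite} is not bounded in terms of the dimension. Let $X=\Spec k[u^a,u^{a+1}]$, so that $X^\sn=\mathbb A^1$ and $du\in\Omega^1_\cdh(X)$. The corresponding function takes the values $1$ and $0$ on the arcs $u=t$ and $u=0$. These arcs have the same $(a-1)$-jet in $X$. So $m\geq a$ is necessary.
\end{ex}

\begin{ex}
For $p=2$, non-linear substitutions are needed. Take $X=\mathbb A^1$ and $n=2$. The coefficient $x_{(1,1)}$ transforms by $\det$ under linear substitutions, but $\Omega^2_\cdh(\mathbb A^1)=0$.
\end{ex}

\begin{ex}\label{ex:imperfect}
Suppose, in this example only, that $k$ is imperfect. Choose $c\in k\setminus k^p$ and let $X=\Spec k[u]/(u^p-c)$. As $X$ is the spectrum of a field, $\Omega^1_\cdh(X)=\Omega^1_{X/k}\neq0$. On the other hand, every arc in $X$ over a reduced ring is constant. So $(J^1X)^\sn=X$ has no non-zero function of weight one.
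\end{ex}

\section{Future directions}\label{sec:future}

\subsection{Finiteness}

Proposition~\ref{prop:finite} rests on coherence, and gives no bound for $m$. By Example~\ref{ex:unbounded}, a bound has to depend on the singularities.

\begin{ques}
Can $m$ be bounded explicitly in terms of the embedding dimension of $X$ and the degrees of its equations?
\end{ques}

Our method does not prove that the higher cohomology sheaves of $\uOm^n$ are coherent in positive characteristic. Nor does it settle whether discrete valuations suffice to describe $\Omega^n_\cdh$, as asked in \cite[Rem.~4.13]{HK}. Both statements would follow from strong resolution of singularities.

\subsection{Other base schemes}

Over a general base $S$, one can define $\Psi$ using relative arcs. Example~\ref{ex:imperfect} shows that it differs from the sheafification of $\Omega^n_{-/S}$.

\begin{ques}
Does $\Psi$ satisfy $\cdh$-descent over every base, in particular over $\mathbb Z$? If so, it is a candidate for a relative Du Bois complex in mixed characteristic.
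\end{ques}

\begin{thebibliography}{CHWW10}

\bibitem[BM21]{BM} B.~Bhatt and A.~Mathew, \emph{The arc-topology}, Duke Math. J. \textbf{170} (2021).

\bibitem[CMM21]{CMM} D.~Clausen, A.~Mathew and M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[CHWW10]{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~Walker and C.~Weibel, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. \textbf{181} (2010).

\bibitem[dFD20]{dFD} T.~de Fernex and R.~Docampo, \emph{Differentials on the arc space}, Duke Math. J. \textbf{169} (2020).

\bibitem[DMO26]{DMO} R.~Docampo, L.~E.~Miller and C.~E.~Overton-Walker, \emph{Derived jet and arc spaces}, arXiv:2604.08429.

\bibitem[EHIK21]{EHIK} E.~Elmanto, M.~Hoyois, R.~Iwasa and S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. \textbf{379} (2021).

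\bibitem[EM23]{EM} E.~Elmanto and M.~Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem[GK15]{GK} O.~Gabber and S.~Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra \textbf{219} (2015).

\bibitem[GR03]{GR} O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[Gei06]{Gei} T.~Geisser, \emph{Arithmetic cohomology over finite fields and special values of $\zeta$-functions}, Duke Math. J. \textbf{133} (2006).

\bibitem[Hu26]{Hu} Y.~Hu, \emph{Introduction to universal equations and characteristic-free resolution}, arXiv:2608.10272.

\bibitem[HJ14]{HJ} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014).

\bibitem[HKK17]{HKK} A.~Huber, S.~Kebekus and S.~Kelly, \emph{Differential forms in positive characteristic avoiding resolution of singularities}, Bull. Soc. Math. France \textbf{145} (2017).

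\bibitem[HK18]{HK} A.~Huber and S.~Kelly, \emph{Differential forms in positive characteristic II: cdh-descent via functorial Riemann--Zariski spaces}, Algebra Number Theory \textbf{12} (2018). Numbering as in arXiv:1706.05244.

\bibitem[Kat89]{Kato} K.~Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989).

\bibitem[KM21]{KM} S.~Kelly and M.~Morrow, \emph{$K$-theory of valuation rings}, Compos. Math. \textbf{157} (2021). Numbering as in arXiv:1810.12203.

\bibitem[KST21]{KST} M.~Kerz, F.~Strunk and G.~Tamme, \emph{Towards Vorst's conjecture in positive characteristic}, Compos. Math. \textbf{157} (2021).

\bibitem[Koc06]{Kock} A.~Kock, \emph{Synthetic differential geometry}, second edition, Cambridge University Press, 2006.

\bibitem[LT19]{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. \textbf{190} (2019).

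\bibitem[Mus01]{Mus} M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001).

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tia26]{Tian} C.~Tian, \emph{Resolution of singularities in positive characteristic: Frobenius--Hasse towers and exceptional-history descent}, arXiv:2608.20066.

\end{thebibliography}

\end{document}
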